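\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ov}[1]{\overline{#1}}

\title{Simpler Fault-Tolerant Distance Labeling for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-fault distance labeling of a graph $G$ lets one compute the distance from $u$ to $v$ in $G\setminus\{f\}$ by reading only the labels of $u$, $v$ and $f$. Bar-Natan, Charalampopoulos, Gawrychowski, Mozes and Weimann proved that $O(n^{2/3})$ words per label suffice for directed weighted planar graphs, and more generally for hereditary families with $O(\sqrt n)$-size separators. We give a simpler proof, which assumes nothing beyond the separator theorem. The idea is to apply the usual failure-free argument to the pieces of a recursive decomposition together with their complements.
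\end{abstract}

\section{Introduction}

A distance labeling scheme spreads the distance information of a network over its vertices, so that a query can be answered from the labels of the vertices that it mentions. When vertices may fail, the query also mentions a failed vertex $f$, and asks for the length of a shortest $u$-to-$v$ path that avoids $f$. The labels are fixed before $f$ is known, and the goal is to keep them short.

Bar-Natan et al.~\cite{BCGMW} achieved labels of size $O(n^{2/3})$ for directed planar graphs with real edge lengths. They contrasted their intricate use of separators with the straightforward one that suffices when nothing fails. In this work we show that the straightforward argument also does the main work in the presence of a failure. As in~\cite{BCGMW}, sizes are counted in words, and a word holds the name of a vertex or the length of a path.

\subsection{Related work}

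\paragraph{Distance labeling schemes.}
Gavoille et al.~\cite{GPPR} showed that, up to logarithmic factors, the optimal label size for weighted planar graphs is $\sqrt n$. In their scheme, a vertex records its distances to the separators above it in a recursive decomposition. For unweighted planar graphs the optimum lies between $\Omega(n^{1/3})$ bits~\cite{GPPR} and $O(\sqrt n)$ bits~\cite{GU}.

\paragraph{Forbidden-set distance labeling schemes.}
Courcelle and Twigg~\cite{CT} gave exact labels that tolerate failures in graphs of bounded treewidth. In planar graphs, labels of polylogarithmic size yield $(1+\epsilon)$-approximate distances, under many failures in the undirected case~\cite{ACG} and under one failure in the directed case~\cite{Boneh}. For recent approximate schemes in general graphs see~\cite{HLRS,Long}. For exact distances in planar graphs, we know of no improvement on the bound of~\cite{BCGMW}, and of no other proof of it.

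\subsection{Our results}

\begin{itemize}
\item In Section~\ref{sec:labels} we reprove the $O(n^{2/3})$ bound, which is Theorem~2 in the arXiv version of~\cite{BCGMW}. The original label has five components. Its query locates a lowest common ancestor and builds three auxiliary graphs, with further subcases when query vertices share a region. Our label has two components, and our query is a single shortest path computation with no case distinction.
\item The original proof quotes the decomposition of Klein et al.~\cite{KMS}, along with bounds on the total size of its boundaries. The decomposition that we need is derived in Section~\ref{sec:prelim} directly from the Lipton--Tarjan theorem.
\item For non-negative lengths, Dijkstra's algorithm computes all our labels in $O(n^{5/3}\log n)$ time. To reach the exponent $5/3$, the construction in~\cite{BCGMW} uses multiple-source shortest paths and planar distance oracles.
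\end{itemize}

We keep several ideas of~\cite{BCGMW}: regions of size $n^{2/3}$, a table of boundary distances held by the failed vertex, and distances to the boundary of a piece that avoid the piece or its sibling. The simplification has two sources. First, treating pieces and complements alike replaces their second and third cases by one minimality argument. Second, our pieces are disjoint vertex sets of prescribed sizes, so each vertex has exactly one region and the space bound is a geometric series. We also borrow the idea of pooling the labels into a graph and discarding its unsafe edges~\cite{CT,ACG}, and the use of boundary tables that do not depend on the failure~\cite{CMT}.

We do not revisit the further results of~\cite{BCGMW} on counting shortest paths, or on faster queries with labels that are larger by polylogarithmic factors.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a directed planar graph with $n$ vertices and real edge lengths. As in~\cite{BCGMW}, it has no negative cycle. We discard loops and keep only a shortest edge among parallel ones, so each induced subgraph $G[X]$ has $O(|X|)$ edges. By adding isolated vertices we may assume that $n\ge 8$ is a power of $8$.

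We write $\ov X=V\setminus X$. A set of vertices \emph{covers} a set of edges if it contains an endpoint of each of them. A \emph{boundary} of $X$ is a set that covers all edges between $X$ and $\ov X$, in both directions. It may contain vertices from either side.

\paragraph{Separators and recursive decompositions.}
The only result that we use without proof is the following.

\begin{theorem}[\cite{LT}]\label{thm:LT}
The vertices of an $m$-vertex planar graph can be partitioned, in $O(m)$ time, into sets $X_0,X_1,X_2$ such that $|X_0|\le\sqrt{8m}$, $|X_1|,|X_2|\le 2m/3$, and no edge joins $X_1$ and $X_2$.
\end{theorem}

The next lemma is of a standard kind. Its proof combines the ordering that bounds the pathwidth of planar graphs (see~\cite{Bod}) with the two-cut balancing argument used by Bhatt and Leighton~\cite{BL}; see also~\cite{DG}.

\begin{lemma}\label{lem:halve}
The set $V$ can be recursively split into equal halves, down to singletons, so that every set $P$ that arises has a boundary $\partial P$ of size at most $250\sqrt{|P|}$.
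\end{lemma}

\begin{proof}
Any set $W$ of $m$ vertices can be listed so that the edges between each prefix and the rest of $W$ are covered by at most $16\sqrt m$ vertices. Indeed, apply Theorem~\ref{thm:LT} to $G[W]$, and list $X_0$, then $X_1$ recursively, and then $X_2$ recursively. A prefix splits at most one of $X_1,X_2$, so by induction $\sqrt{8m}+16\sqrt{2m/3}\le16\sqrt m$ vertices suffice.

Start with $\partial V=\emptyset$, and consider a set $P$ that is to be split. Since $P$ is a boundary of itself, we may assume that $|\partial P|\le|P|$. List $W=P\cup\partial P$ as above, and place it in this order around a circle, with the vertices of $P$ equally spaced. As $|P|$ is even, every diameter that misses $W$ bisects $P$. Rotate such a diameter by $180^\circ$. Its two sides trade places, and the number of vertices of $\partial P$ on a side changes by at most one at a time. Hence some diameter splits $W$ into sets $W_1,W_2$, each containing half of $P$ and at most $(|\partial P|+1)/2$ vertices of $\partial P$. One of these sets is a difference of two prefixes, so the edges between them are covered by a set $Y$ with $|Y|\le 32\sqrt{2|P|}$.

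For $i=1,2$, let $P_i=P\cap W_i$ and $\partial P_i=Y\cup(\partial P\cap W_i)$. An edge between $P_i$ and $\ov{P_i}$ either has an endpoint in $P_{3-i}$ or is covered by $\partial P$. So, unless it is covered by $\partial P\cap W_i$, it joins $W_1$ and $W_2$ and is covered by $Y$. Thus $\partial P_i$ is a boundary of $P_i$, and
\[
|\partial P_i|\le 32\sqrt{2|P|}+125\sqrt{|P|}+\tfrac12\le171\sqrt{|P|}\le250\sqrt{|P_i|}.\qedhere
\]
\end{proof}

We stop the recursion at sets of size $r=n^{2/3}$. The sets obtained up to this point, including $V$, are the \emph{pieces}, and they form a complete binary tree. Its leaves are the \emph{regions}. The regions partition $V$, and $R_u$ denotes the one that contains $u$. We number the vertices so that every piece is an interval.

\section{Single-Fault Labeling from Pieces and Complements}\label{sec:labels}

\paragraph{Warm-up.}
Recall why failure-free labels work~\cite{GPPR}. Take a smallest piece that contains a shortest $u$-to-$v$ path. Unless this piece is a region, the path meets both of its children, and so it visits the boundary of either child. It therefore suffices for $u$ and $v$ to know their distances to and from that boundary.

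This argument only needs a family of sets that split into smaller members of the family along small boundaries. Complements of pieces split in this way too: if $P$ has children $A$ and $B$, then $\ov B=A\cup\ov P$ (see Figure~\ref{fig:cells}). We may therefore run the argument inside $\ov{R_f}$, where nothing has failed.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \sh/\co/\ca/\cb in {0/0/35/35, 5/35/0/35, 10/35/35/0}{
  \begin{scope}[shift={(\sh,0)}]
    \filldraw[draw=black,fill=gray!\co] (0,0) rectangle (4,2.4);
    \filldraw[draw=black,fill=gray!\ca] (1,0.4) rectangle (2.2,1.7);
    \filldraw[draw=black,fill=gray!\cb] (2.2,0.4) rectangle (3.4,1.7);
    \node at (1.6,1.05) {$A$};
    \node at (2.8,1.05) {$B$};
    \node at (0.5,1.9) {$\ov P$};
  \end{scope}
}
\node at (2,-0.5) {$P=A\cup B$};
\node at (7,-0.5) {$\ov A=B\cup\ov P$};
\node at (12,-0.5) {$\ov B=A\cup\ov P$};
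\end{tikzpicture}
\caption{Siblings $A,B$ with parent $P$ partition $V$ into three parts. The union of any two parts (shaded) is a piece or the complement of a piece.}
\label{fig:cells}
\end{figure}

\paragraph{The label.}
A \emph{cell} is a piece or the complement of a piece. For a cell $Z$ and any $a,b\in V$, the \emph{$Z$-shortcut} from $a$ to $b$ is a new edge, tagged with $Z$. Its length is that of a shortest $a$-to-$b$ path whose internal vertices all lie in $Z$, and it is omitted if there is no such path. Since $Z$ is an interval or the complement of one, a shortcut occupies $O(1)$ words.

Besides the name of $u$, the label of a vertex $u$ holds two sets of edges:
\begin{enumerate}[label=(\roman*)]
\item\label{it:global} For every piece $A\neq V$, with sibling $B$, and every $Z\in\{A\cup B,\ov A,\ov B\}$, the $Z$-shortcuts in both directions between $u$ and each vertex of $\partial A$.

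The $n/s$ pieces of size $s$ contribute $O(n/\sqrt s)$ shortcuts, and $s$ ranges over $r,2r,4r,\dots$. Space: $O(n/\sqrt r)$.
\item\label{it:local} For $R=R_u$, the edges of $G[R\cup\partial R]$, and the $\ov R$-shortcuts between all ordered pairs of vertices of $\partial R$. Space: $O(r)$.
\end{enumerate}
As $r=n^{2/3}$, the label has size $O(n^{2/3})$.

\paragraph{The query.}
Consider a query $(u,v,f)$ with $f\notin\{u,v\}$, since otherwise there is no path. Take the union of the three labels, and delete the vertex $f$ and every shortcut whose tag contains $f$. Return the $u$-to-$v$ distance in the resulting graph $H$.

\paragraph{Correctness.}
Every edge of $H$ stands for a path of the same length in $G\setminus\{f\}$. Hence $H$ has no negative cycle, and the answer is never too small.

Conversely, let $S$ be a shortest $u$-to-$v$ path in $G\setminus\{f\}$. We find a $u$-to-$v$ walk in $H$ that is no longer than $S$. If $S$ lies within one region, then $S$ itself appears in item~\ref{it:local} of $u$. Assume that it does not, and let $R=R_f$.
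\begin{enumerate}
\item \emph{$S$ visits $\partial R$.} Cut $S$ at all its vertices in $\partial R$, and consider one of the resulting subpaths, from $a$ to $b$. Its vertices outside $\partial R$ are consecutive, so they all lie in $R$ or all lie in $\ov R$. In the former case, the subpath appears in item~\ref{it:local} of $f$. In the latter case, we replace it by the $\ov R$-shortcut from $a$ to $b$. This shortcut is in item~\ref{it:local} of $f$ if $a,b\in\partial R$, and otherwise in item~\ref{it:global} of $u$ or of $v$, with $A=R$. None of these edges is deleted, because $f\notin S$ and $f\notin\ov R$.

\item \emph{$S$ avoids $\partial R$.} Then $S$ lies in $\ov R$. Let $Z\subseteq\ov R$ be a minimal cell that contains $S$. It is not a region, so there are siblings $A,B$ with parent $P$ such that $Z=A\cup B$ if $Z$ is a piece, and $Z=\ov B=A\cup\ov P$ if it is not. Either way, $A$ and $Z\setminus A$ are cells smaller than $Z$. By minimality $S$ meets both, and so it visits some $p\in\partial A$. We replace $S$ by the $Z$-shortcuts from $u$ to $p$ and from $p$ to $v$, which are in item~\ref{it:global} of $u$ and of $v$. They are not deleted, because $f\notin Z$.
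\end{enumerate}

This proves the theorem of Bar-Natan et al.

\begin{theorem}\label{thm:main}
Let $G$ be a directed $n$-vertex planar graph with real edge lengths and no negative cycle. Its vertices have labels of size $O(n^{2/3})$ such that, for all vertices $u,v,f$, the labels of $u$, $v$ and $f$ determine the $u$-to-$v$ distance in $G\setminus\{f\}$.
\end{theorem}

\begin{remark}
The proof applies to every hereditary family with $O(\sqrt n)$-size balanced separators, such as the graphs that exclude a fixed minor~\cite{AST}. In Lemma~\ref{lem:halve} only the constants change. The one other use of planarity was that $G[X]$ has $O(|X|)$ edges. This is known for such families~\cite{LRT}, and it also follows from the lemma. For a large enough constant $s$, the boundaries of the sets of size $s$ have total size $O(n/\sqrt s)$, so they all miss some vertex $x$ of the unpadded graph. If $P$ is the set of size $s$ containing $x$, then all neighbors of $x$ lie in $P\cup\partial P$. Thus $x$ has bounded degree, and we can delete it and repeat.
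\end{remark}

\paragraph{Efficient queries and preprocessing.}
Suppose that the edge lengths are non-negative. The graph $H$ has $O(n^{2/3})$ edges, so Dijkstra's algorithm answers a query in $O(n^{2/3}\log n)$ time.

Splitting a set $P$ in Lemma~\ref{lem:halve} involves one recursive ordering of at most $2|P|$ vertices, so the decomposition takes near-linear time. Item~\ref{it:global} involves $O(n^{2/3})$ pairs $(Z,p)$ of a cell and a boundary vertex, and these pairs are the same for all labels. For each pair, we run Dijkstra's algorithm from $p$, scanning only the edges whose tails lie in $Z\cup\{p\}$, and we do the same in the reversed graph. This yields the $Z$-shortcuts between $p$ and all vertices, including those needed for item~\ref{it:local}. All labels are thus computed in $O(n^{5/3}\log n)$ time. The same bound holds for the families in the remark, apart from the time needed to find their separators.

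\end{document}
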